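\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pic}{\textsc{Proper Interval Completion}}
\newcommand{\fd}{\textsc{$\F$-Completion}}

\title{Tight Bounds on the Approximability of\\ Proper Interval Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \fd{} problem asks for the smallest number $\opt$ of edges whose addition
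to an $n$-vertex graph leaves no induced subgraph from a family $\F$.
Completion into proper interval graphs is one of the cases with both a
polynomial kernel and a subexponential parameterized algorithm. We determine
how well it can be approximated in polynomial time, up to lower order factors.
On the algorithmic side we prove the following.
\begin{itemize}
\item \pic{} has a deterministic approximation algorithm with ratio
  $\bigO(\opt\log^2\opt)$. The ratio of this algorithm is also
  $\bigO(n\log n)$.
\item If all edges of the completed graph are counted, and not only the added
  ones, then there is a randomized $\bigO(\log^4 n)$-approximation.
\end{itemize}
The first algorithm is essentially optimal.
\begin{itemize}
\item For every $\eps>0$, it is \textsf{NP}-hard to approximate \pic{} within
  $\opt^{1-\eps}$ or within $n^{1-\eps}$, even on chordal graphs. The same
  holds for \fd{} whenever $\F$ contains the claw and the net and contains no
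  proper interval graph.
\end{itemize}
Thus a completion problem with a polynomial kernel and a subexponential
algorithm can be polynomially hard to approximate, and the two standard ways of
measuring a completion can behave very differently.
\end{abstract}

\section{Introduction}

For a family of graphs $\F$, we consider the following optimization problem.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l X|}
\hline
\multicolumn{2}{|l|}{\fd}\\
Input: & A graph $G=(V,E)$ with $n$ vertices.\\
Task: & Find a smallest set $S$ of non-edges such that no induced subgraph of
$(V,E\cup S)$ belongs to $\F$.\\
\hline
\end{tabularx}
\medskip

The best studied target classes are the chordal graphs, where the problem is
called \textsc{Minimum Fill-in}, and their subclasses. These completions
correspond to width parameters: chordal graphs to treewidth, trivially perfect
graphs to treedepth, interval graphs to pathwidth, and proper interval graphs to
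bandwidth.

From the parameterized point of view these problems are remarkably alike. Fomin
and Villanger~\cite{FV} solved \textsc{Minimum Fill-in} in time subexponential
in the number $k$ of added edges. Algorithms of this kind followed for split
graphs~\cite{Ghosh}, for trivially perfect, threshold and pseudosplit
graphs~\cite{DFPV}, and for interval and proper interval
graphs~\cite{BFPPi,BFPPp}. Drange, Fomin, Pilipczuk and Villanger~\cite{DFPV}
asked for a classification of the families $\F$ by complexity, and for the
reasons that make some of them easy. It is natural to ask whether the problems
that are easy in their sense are also easy to approximate. We show that one of
them is not.

\paragraph{Approximation algorithms for completion problems}
Two objectives appear in the literature. The first counts all edges of the
completed graph. For this objective, Agrawal, Klein and Ravi~\cite{AKR}
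approximate chordal completion within $\bigO(\sqrt{\Delta}\log^4 n)$ on graphs
of maximum degree $\Delta$, and Charikar et al.~\cite{CHKR} approximate interval
completion within $\bigO(\sqrt{\log n}\log\log n)$. The second objective is the
one in the box above. It is at least as hard, since the edges of the input give
no slack. Here Natanzon, Shamir and Sharan~\cite{NSS} approximate
\textsc{Minimum Fill-in} within $8\cdot\opt$.

The known lower bounds for these classes concern constant factors. Cao and
Sandeep~\cite{CS} ruled out an approximation scheme for \textsc{Minimum
Fill-in}. Wu et al.~\cite{WAPL} excluded every constant factor for chordal and
interval completion under the Small Set Expansion conjecture; see also the
recent work of Bonnet~\cite{Bonnet} for interval completion. Bliznets et
al.~\cite{BCKP} proved much stronger bounds for many families with one member,
such as $\F=\{C_4\}$. Their results parallel the kernelization lower bounds for
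those families.

\pic{} is \textsf{NP}-hard~\cite{GKS}, even on split graphs~\cite{Dross}. It is
fixed-parameter tractable~\cite{KST}, it has a kernel with $\bigO(k^3)$
vertices~\cite{BP}, and it can be solved in time
$k^{\bigO(k^{2/3})}+n^{\bigO(1)}$~\cite{BFPPp}. We are not aware of an earlier
published approximation guarantee for it, or of a polynomial lower bound on its
approximation ratio.

\begin{figure}[h]
\centering
\begin{tabular}{l|l|l}
Target class & Achievable ratio & Excluded ratio\\
\hline
Chordal & $8\cdot\opt$~\cite{NSS} & some constant above $1$~\cite{CS}\\
$C_4$-free & & $\opt^{c}$ for every $c$~\cite{BCKP}\\
Proper interval & $\bigO(\opt\log^2\opt)$, $\bigO(n\log n)$
  (Theorem~\ref{thm:main}) & $\opt^{1-\eps}$, $n^{1-\eps}$
  (Theorem~\ref{thm:hard})\\
Proper circular-arc & & $\opt^{1-\eps}$, $n^{1-\eps}$ (Theorem~\ref{thm:hard})\\
$\{\text{claw},\text{net}\}$-free & & $\opt^{1-\eps}$, $n^{1-\eps}$
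  (Theorem~\ref{thm:hard})
\end{tabular}
\caption{Some bounds for polynomial-time approximation of the number of added
edges. The last column assumes $\mathsf{P}\neq\mathsf{NP}$.}
\label{fig:table}
\end{figure}

\paragraph{Our results}
The results are summarized in Figure~\ref{fig:table}. The main algorithmic one
is the following.
\begin{quote}
If $G$ has a proper interval completion with $k$ edges, then one with
$\bigO(k^2\log^2k)$ edges can be found in polynomial time.
\end{quote}
The algorithm looks for a vertex ordering, but first gives up transitivity. What
remains is a cut problem on ordered pairs of vertices, which we round from a
linear program. The main step is then to show that the resulting tournament can
be turned into a true ordering without adding an edge at any vertex where the
tournament made no mistake.

The graph on ordered pairs is a variant of those used for recognition by Hell,
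Mohar and Rafiey~\cite{HMR}. Dropping transitivity and restoring it afterwards
is an idea from precedence constrained scheduling; see Amb\"uhl and
Mastrolilli~\cite{AM}. The rounding is the region growing of Garg, Vazirani and
Yannakakis~\cite{GVY}.

Restoring transitivity squares the cost, and this turns out to be unavoidable.
\begin{quote}
Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm always finds a
proper interval completion with $k^{2-\eps}$ edges, or with $n^{1-\eps}k$ edges.
\end{quote}
The proof works for every target class between the proper interval graphs and
the $\{\text{claw},\text{net}\}$-free graphs, so it also covers infinitely many
finite families $\F$. Packing gadgets on a line were used before for
bandwidth~\cite{Monien} and for constrained unit interval
representations~\cite{Klavik}, and obtaining a gap by making some pairs very
expensive is the approach of~\cite{BCKP}. Here the expensive pairs are created
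simply by replacing vertices with cliques.

Finally, we show that the total number of edges can be approximated within
$\bigO(\log^4n)$. Hence for proper interval graphs one objective has a
polylogarithmic ratio, while the other has an almost linear one.

These results fall short of the most prominent goal in this area, which is a
polylogarithmic approximation for the number of added edges in \textsc{Minimum
Fill-in}. We neither give such an algorithm nor rule it out.

\paragraph{Organization of the paper}
Section~\ref{sec:main} contains the structural results and the main algorithm.
The total number of edges is treated in Section~\ref{sec:total}, and the lower
bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open
questions.

\paragraph{Notation and preliminaries}
Graphs are finite, simple and undirected. We write $N(v)$ and $N[v]$ for the
open and closed neighborhood of a vertex, and $N[U]=\bigcup_{u\in U}N[u]$ for a
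set $U$. A \emph{non-edge} is a pair of distinct non-adjacent vertices. For a
set $S$ of non-edges, $G+S$ is the graph obtained by adding $S$. The
\emph{claw} is $K_{1,3}$. The \emph{net} is a triangle with one pendant vertex
attached to each corner.

Proper interval graphs are closed under induced subgraphs and disjoint unions.
The optimum is therefore additive over connected components, and our algorithms
treat each component separately.

\section{Completion to proper interval graphs}
\label{sec:main}

In this section, a \emph{completion} of $G$ is a set $S$ of non-edges such that
$G+S$ is a proper interval graph, and $k$ is the minimum size of a completion.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that returns the empty set if
$k=0$, and otherwise returns a completion of size at most
\[
\min\bigl\{128\,k^2\ln^2(8k),\ 16\,kn\ln(2n)\bigr\}.
\]
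\end{theorem}

The algorithm has three steps.
\begin{enumerate}[Step A:]
\item Solve a linear program on a graph whose nodes include the ordered pairs of
  vertices of $G$. Its value is at most $k$.
\item Round the solution to a tournament on $V$ that violates $\bigO(k\log k)$
  non-edges, in a sense defined below.
\item Sort the vertices so that every added edge joins two endpoints of violated
  non-edges.
\end{enumerate}

\subsection{Structure of proper interval graphs}

We use two classical descriptions of the class.

\begin{proposition}[\cite{Roberts,LO}]\label{prop:pi}
The following are equivalent for a graph $H$.
\begin{enumerate}[(i)]
\item $H$ is a proper interval graph.
\item There is a map $\pi\colon V(H)\to\mathbb{R}$ such that distinct $u,v$ are
  adjacent if and only if $|\pi(u)-\pi(v)|\le1$.
\item $H$ has an \emph{umbrella ordering}: a linear order of $V(H)$ in which
  $a<b<c$ and $ac\in E(H)$ imply $ab,bc\in E(H)$.
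\end{enumerate}
\end{proposition}

Let $<$ be any linear order of $V(G)$. An edge $ab$ \emph{spans} the pair $uv$
if $a\le u<v\le b$. The pairs spanned by edges of $G$ form a supergraph of $G$
for which $<$ is an umbrella ordering. So the spanned non-edges form a
completion, and it remains to find a good order.

\begin{definition}
A \emph{tournament} on $V$ is a relation $\prec$ such that exactly one of
$u\prec v$ and $v\prec u$ holds for any distinct $u,v$. A non-edge $uv$ of $G$
with $u\prec v$ is \emph{respected} if
\[
w\prec v\ \text{ for all } w\in N[u]
\qquad\text{and}\qquad
u\prec w\ \text{ for all } w\in N[v].
\]
Otherwise it is \emph{violated}.
\end{definition}

\begin{lemma}\label{lem:relax}
Some tournament violates at most $k$ non-edges of $G$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum completion and let $<$ be an umbrella ordering of $G+S$.
Suppose that $<$ violates a non-edge $uv$ with $u<v$. Then $u<v<w$ for some
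$w\in N(u)$, or $w<u<v$ for some $w\in N(v)$. In both cases $uv\in S$.
\end{proof}

\subsection{Structure of tournaments with few violations}

The next lemma is a converse to Lemma~\ref{lem:relax}. The tournament in it may
be far from transitive.

\begin{lemma}[Confinement Lemma]\label{lem:confine}
Let $G$ be connected, let $\prec$ be a tournament on $V$, and let $X$ be the set
of endpoints of violated non-edges. In polynomial time one can find a completion
in which every edge has both endpoints in $X$.
\end{lemma}

\begin{proof}
Put $Y=V\setminus X$. For $y\in Y$, split the non-neighbors of $y$ into
\[
A(y)=\{u\notin N[y]: u\prec y\}
\qquad\text{and}\qquad
B(y)=\{u\notin N[y]: y\prec u\}.
\]
All non-edges at $y$ are respected, which means that
\begin{align}
u\in A(y)\ &\Longrightarrow\ w\prec y \text{ for all } w\in N[u],
  \text{ and } u\prec w \text{ for all } w\in N[y];\label{eq:A}\\
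u\in B(y)\ &\Longrightarrow\ y\prec w \text{ for all } w\in N[u],
  \text{ and } w\prec u \text{ for all } w\in N[y].\label{eq:B}
\end{align}
In particular, the sets $N[A(y)]$ and $N[B(y)]$ are disjoint, and neither
contains $y$. Every connected component of $G-N[y]$ therefore lies inside $A(y)$
or inside $B(y)$. Reversing the tournament exchanges $A$ and $B$, and we use
this symmetry below.

\begin{claim}\label{cl:nested}
If $y,y'\in Y$ and $y\prec y'$, then $A(y)\subseteq A(y')$ and
$B(y')\subseteq B(y)$.
\end{claim}
\begin{proof}[Proof of claim]
By symmetry it suffices to prove the first inclusion. Let $u\in A(y)$. Since
$y\prec y'$, \eqref{eq:A} gives $y'\notin N[u]$. If $y'\in N(y)$, then
\eqref{eq:A} also gives $u\prec y'$, so $u\in A(y')$.

Otherwise $y'\in B(y)$ and $y\in A(y')$. Let $C\subseteq A(y)$ be the component
of $G-N[y]$ containing $u$. As $G$ is connected, some $w\in N(y)$ has a neighbor
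in $C$. The set $C\cup\{w\}$ lies in $N[A(y)]$, so it avoids
$N[y']\subseteq N[B(y)]$. Hence $C\cup\{w,y\}$ is a connected set in $G-N[y']$.
It contains $y\in A(y')$, so it lies in $A(y')$.
\end{proof}

List $Y$ as $y_1,\dots,y_t$ in non-decreasing order of $|A(y)|-|B(y)|$. By
Claim~\ref{cl:nested},
\begin{equation}\label{eq:chain}
A(y_1)\subseteq\dots\subseteq A(y_t)
\qquad\text{and}\qquad
B(y_1)\supseteq\dots\supseteq B(y_t).
\end{equation}
For $z\in V$ define
\[
p(z)=|\{i: z\in B(y_i)\}|,\qquad q(z)=|\{i: z\in A(y_i)\}|,\qquad
\alpha(z)=p(z)-q(z).
\]
By \eqref{eq:chain}, the indices counted by $p(z)$ form an initial segment of
$1,\dots,t$, and those counted by $q(z)$ form a final segment.

\begin{claim}\label{cl:far}
Let $y\in Y$ and $w\in N[y]$. Then $\alpha(u)<\alpha(w)$ for all $u\in A(y)$,
and $\alpha(w)<\alpha(u)$ for all $u\in B(y)$.
\end{claim}
\begin{proof}[Proof of claim]
We first show that no two vertices $z,z'$ satisfy both $p(z)>p(z')$ and
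$q(z)>q(z')$. If they did, there would be indices $i,j$ such that
$B(y_i)$ and $A(y_j)$ both contain $z$ and neither contains $z'$. Since
$z\in B(y_i)\setminus B(y_j)$, we have $i<j$. By \eqref{eq:chain}, $z'$ is then
also outside $A(y_i)$ and $B(y_j)$, so $z'\in N[y_i]\cap N[y_j]$. Now
\eqref{eq:B} for $y_i$ gives $z'\prec z$, while \eqref{eq:A} for $y_j$ gives
$z\prec z'$. This is a contradiction.

If $u\in A(y)$, then $w\notin A(y)$ implies $q(u)>q(w)$. Hence $p(u)\le p(w)$
and $\alpha(u)<\alpha(w)$. The case $u\in B(y)$ is symmetric.
\end{proof}

\begin{claim}\label{cl:near}
Let $y\in Y$ and $z\in N(y)$. If $z\prec y$, then $\alpha(z)\le\alpha(y)$. If
$y\prec z$, then $\alpha(y)\le\alpha(z)$.
\end{claim}
\begin{proof}[Proof of claim]
By symmetry assume $z\prec y$. Suppose $p(z)>p(y)$, and choose $y'\in Y$ with
$z\in B(y')$ and $y\notin B(y')$. Since $y\in N[B(y')]$, we also have
$y\notin A(y')$, so $y\in N[y']$. Then \eqref{eq:B} gives $y\prec z$, a
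contradiction.

Suppose $q(y)>q(z)$, and choose $y'\in Y$ with $y\in A(y')$ and $z\notin A(y')$.
Since $z\in N[A(y')]$, we also have $z\notin B(y')$, so $z\in N[y']$. Then
\eqref{eq:A} gives $y\prec z$, again a contradiction. Thus $p(z)\le p(y)$ and
$q(z)\ge q(y)$.
\end{proof}

We break ties in $\alpha$ with a second key. Put $\beta(y_i)=i$, and for
$x\in X$ put
\[
\beta(x)=\tfrac12+\max\{i: x\in N[B(y_i)]\},
\]
where the maximum of the empty set is $0$.

\begin{claim}\label{cl:tie}
If $z\in N[A(y_i)]$, then $\beta(z)<i$. If $z\in N[B(y_i)]$, then $\beta(z)>i$.
\end{claim}
\begin{proof}[Proof of claim]
Let $z\in X$. The second statement holds by definition. If $z\in N[A(y_i)]$,
then for every $j\ge i$ we have $z\in N[A(y_j)]$ and hence $z\notin N[B(y_j)]$.
This gives the first statement.

Let $z=y_j$. Recall that $y_j$ is in neither $N[A(y_j)]$ nor $N[B(y_j)]$. So
$y_j\in N[A(y_i)]$ implies $A(y_i)\not\subseteq A(y_j)$, and then $j<i$ by
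\eqref{eq:chain}. Likewise, $y_j\in N[B(y_i)]$ implies $j>i$.
\end{proof}

Let $<$ order $V$ lexicographically by $(\alpha,\beta)$, with remaining ties
broken arbitrarily. For every $y\in Y$ this order has two properties.
\begin{enumerate}[(a)]
\item All of $A(y)$ precedes all of $N[y]$, which precedes all of $B(y)$.
\item All of $N[A(y)]$ precedes $y$, and $y$ precedes all of $N[B(y)]$.
\end{enumerate}
Property (a) is Claim~\ref{cl:far}. For (b), let $z\in N[A(y)]$. If $z\in A(y)$,
use (a). Otherwise $z\in N(y)$, and $z\prec y$ by \eqref{eq:A}. Then
$\alpha(z)\le\alpha(y)$ by Claim~\ref{cl:near} and $\beta(z)<\beta(y)$ by
Claim~\ref{cl:tie}, so $z<y$. The argument for $N[B(y)]$ is the same with the
inequalities reversed.

We return the set of non-edges spanned in the order $<$. Suppose that one of
them is $uy$ with $y\in Y$. Properties (a) and (b) are symmetric, so we may
assume $u\in A(y)$. Then $u<y$, and there is an edge $ab$ with
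$a\le u<y\le b$. By (a), every vertex outside $A(y)$ comes after $u$, so
$a\in A(y)$. Hence $b\in N[A(y)]$, and (b) gives $b<y$, a contradiction.
\end{proof}

\subsection{The algorithm}

Assume that $G$ is connected. It remains to find a tournament with few
violations.

\paragraph{Step A. Relaxation}
We build an auxiliary graph $\Gamma$. It has a \emph{pair node} $(u,v)$ for each
ordered pair of distinct vertices, and two \emph{gates} $[u,v]$ and $[v,u]$ for
each non-edge $uv$. The gate $[u,v]$ is adjacent to
\[
(w,v)\ \text{ for all } w\in N[u]
\qquad\text{and}\qquad
(u,w)\ \text{ for all } w\in N[v],
\]
and there are no other edges. Exchanging the two coordinates is an automorphism
of $\Gamma$. The image of a node $z$ is its \emph{mirror} $\bar z$. A
\emph{conflict} is a path from a pair node to its mirror. For a set $F$ of
non-edges of $G$, let $\Gamma-F$ be obtained by deleting both gates of each
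member of $F$.

\begin{lemma}\label{lem:conflict}
A tournament respecting all non-edges outside $F$ exists if and only if
$\Gamma-F$ has no conflict. If it exists, it can be found in polynomial time.
\end{lemma}
\begin{proof}
A tournament is a truth assignment to the pair nodes that gives mirrors opposite
values, where $(u,v)$ is true when $u\prec v$. It respects $uv$ exactly when all
neighbors of $[u,v]$ have the same value. Then the same is true for $[v,u]$.

So if all non-edges outside $F$ are respected, the value is constant on the pair
nodes of each component of $\Gamma-F$, and there is no conflict. Conversely, if
there is no conflict, then the mirror map matches the components of $\Gamma-F$
in pairs of distinct components. Make one component of each pair true and the
other false.
\end{proof}

Introduce a variable $x_{uv}\ge0$ for each non-edge. Give both of its gates
length $x_{uv}$, and give pair nodes length $0$. Write $x_z$ for the length of a
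node $z$, and $x(Z)$ for the total length of a set or path $Z$. We minimize
$\sum_{uv}x_{uv}$ subject to every conflict having length at least $1$. The
constraints can be separated by shortest path computations, so this linear
program is solvable in polynomial time. Let $\tau$ be its value. By
Lemmas~\ref{lem:relax} and~\ref{lem:conflict} we have $\tau\le k$. Note that
$x(V(\Gamma))=2\tau$.

\paragraph{Step B. Rounding}
If $\Gamma$ has no conflict, take $F=\emptyset$. Otherwise $\tau\ge1/2$, and we
apply the following lemma.

\begin{lemma}\label{lem:round}
In polynomial time one can find a set $F$ of at most $8\tau\ln(8\tau)$ non-edges
such that $\Gamma-F$ has no conflict.
\end{lemma}
\begin{proof}
We maintain an induced subgraph $\Gamma'$ that is closed under mirrors.
Initially $\Gamma'=\Gamma$ and $F=\emptyset$. While $\Gamma'$ has a conflict,
say from $s$ to $\bar s$, we do the following.

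Let $d(z)$ be the least length of an $s$--$z$ path in $\Gamma'$, counting both
ends. Let $K_r=\{z:d(z)\le r\}$, and let $\partial_r$ be the set of nodes of
$\Gamma'$ outside $K_r$ with a neighbor in $K_r$. A node $z$ belongs to
$\partial_r$ exactly when $d(z)-x_z\le r<d(z)$. In particular, $\partial_r$
consists of gates. Put
\[
\nu(r)=\int_0^r|\partial_\rho|\,d\rho\ \le\ x(K_r\cup\partial_r)\ \le\ 2\tau .
\]
Since $1\le d(\bar s)<\infty$, the set $\partial_\rho$ is non-empty for
$0\le\rho<1$, and so $\nu(1/4)\ge1/4$. Therefore
\[
\int_{1/4}^{1/2}\frac{|\partial_r|}{\nu(r)}\,dr
=\ln\frac{\nu(1/2)}{\nu(1/4)}\le\ln(8\tau),
\]
and some $r\in[1/4,1/2)$ satisfies
\begin{equation}\label{eq:ball}
|\partial_r|\le4\ln(8\tau)\cdot x(K_r\cup\partial_r).
\end{equation}
There are polynomially many distinct sets $K_r$, so we can find such an $r$. Add
to $F$ every non-edge with a gate in $\partial_r$. Delete $K_r\cup\partial_r$
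and its mirror image from $\Gamma'$.

Every round deletes its node $s$, so the process ends. The sets
$K_r\cup\partial_r$ from different rounds are disjoint. Summing \eqref{eq:ball}
gives $|F|\le4\ln(8\tau)\cdot2\tau$.

Suppose that the final graph $\Gamma-F$ has a conflict $P$. Some node of $P$ was
deleted from $\Gamma'$. Consider the first round in which this happened. At the
start of that round $P$ lies in $\Gamma'$, and it avoids $\partial_r$ and its
mirror image. So $P$ lies entirely in $K_r$ or entirely in the mirror image of
$K_r$. In either case $K_r$ contains a node $z$ together with $\bar z$. A
shortest $s$--$z$ path and the mirror of a shortest $s$--$\bar z$ path then form
a walk from $s$ to $\bar s$ of length at most $2r<1$. This contradicts the
feasibility of $x$.
\end{proof}

\paragraph{Step C. Sorting}
Lemma~\ref{lem:conflict} gives a tournament whose violated non-edges all belong
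to $F$. They have at most $2|F|$ endpoints, so Lemma~\ref{lem:confine} gives a
completion with at most $2|F|^2$ edges. If $k=0$, then $\Gamma$ has no conflict
and this completion is empty. Otherwise
\[
2|F|^2\le128\,k^2\ln^2(8k).
\]
The right hand side is superadditive in $k$, so the bound also holds for
disconnected graphs.

The completion also has at most $n^2/2$ edges. Its size is thus at most the
geometric mean of the two bounds, which is $8kn\ln(8k)\le16\,kn\ln(2n)$. This
proves Theorem~\ref{thm:main}.

\section{Counting all edges of the completed graph}
\label{sec:total}

Let $m^*=|E|+k$ be the least number of edges in a proper interval supergraph of
$G$.

\begin{theorem}\label{thm:total}
A proper interval supergraph of $G$ with $\bigO(m^*\log^4n)$ edges can be found
in expected polynomial time.
\end{theorem}

We project an embedding of $G$ to a random line, as is done in approximation
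algorithms for bandwidth~\cite{Feige,BKRV}. Assume that $G$ is connected and
$n\ge2$, and let $d$ be its distance function. We need the algorithmic version
of Bourgain's theorem.

\begin{proposition}[\cite{Bourgain,LLR}]\label{prop:bourgain}
In expected polynomial time one can find $M=\bigO(\log^2n)$ functions
$f_1,\dots,f_M\colon V\to\mathbb{Z}$ such that, for all $u,v\in V$,
\[
\frac{d(u,v)}{\bigO(\log n)}\ \le\ \max_j|f_j(u)-f_j(v)|\ \le\ d(u,v).
\]
\end{proposition}

\begin{lemma}\label{lem:harmonic}
$\sum_{u\neq v}1/d(u,v)=\bigO(m^*\log n)$.
\end{lemma}
\begin{proof}
Represent an optimal supergraph by a map $\pi$ as in
Proposition~\ref{prop:pi}(ii), and let $n_i$ be the number of vertices with
$\lfloor\pi(v)\rfloor=i$. These vertices form a clique, and $m^*\ge n-1$. Hence
$\sum_in_i^2\le2m^*+n\le4m^*$.

If $d(u,v)\le r$ for an integer $r\ge1$, then $\lfloor\pi(u)\rfloor$ and
$\lfloor\pi(v)\rfloor$ differ by at most $r$. The number of such ordered pairs
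is at most
\[
\sum_{|i-j|\le r}n_in_j\le(2r+1)\sum_in_i^2\le12\,r\,m^*.
\]
So for each power of two $r$, the pairs with $r/2<d(u,v)\le r$ contribute at
most $24m^*$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Choose $\xi_1,\dots,\xi_M$ independently and uniformly from
$\{1/n,2/n,\dots,1\}$, and put $\pi=\frac1M\sum_j\xi_jf_j$. Let $H$ join $u$ and
$v$ when $|\pi(u)-\pi(v)|\le1$. This is a proper interval graph, and it contains
$G$.

Fix $u\ne v$ and an index $j$ that maximizes $D=|f_j(u)-f_j(v)|$. Given the
other coefficients, $uv\in E(H)$ forces $\xi_j$ into an interval of length
$2M/D$. This has probability at most
\[
\frac{2M}{D}+\frac1n=\frac{\bigO(\log^3n)}{d(u,v)}.
\]
By Lemma~\ref{lem:harmonic}, the expected number of edges of $H$ is
$\bigO(m^*\log^4n)$. Repeat until the number of edges is at most twice the sum
of the above probability bounds. By Markov's inequality, this takes at most two
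trials in expectation.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Let $\C$ be any graph class that contains all proper interval graphs and whose
members have no induced claw and no induced net. Examples are the proper
interval graphs, the proper circular-arc graphs, and the claw-free graphs
without asteroidal triples. So are the $\F$-free graphs, for any $\F$ that
contains the claw and the net but no proper interval graph. Let $\opt_\C(G)$ be
the least number of edges whose addition puts $G$ in $\C$.

\begin{theorem}\label{thm:hard}
Let $0<\eps<1$. Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm
completes every $n$-vertex chordal graph $G$ into $\C$ with at most
\[
\max\bigl\{\opt_\C(G)^{2-\eps},\ n^{1-\eps}\cdot\opt_\C(G)\bigr\}
\]
edges.
\end{theorem}

We reduce from \textsc{Bin Packing}. The input consists of item sizes
$z_1,\dots,z_q$, a capacity $b$, and a number $m$ of bins, all positive integers
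written in unary. The question is whether the items can be divided among the
bins so that the sizes in each bin sum to at most $b$. This problem is
\textsf{NP}-complete~\cite{GJ}. By doubling, we assume that $b$ and all $z_i$
are even.

\subsection{Completing a tree without joining heavy vertices}

\paragraph{Construction}
Put $\ell=b+2$. We build a tree $T$ whose vertices are \emph{heavy} or
\emph{light}. The length of a path is its number of edges.
\begin{itemize}
\item Create heavy \emph{anchors} $a_0,\dots,a_m$. For $1\le j\le m$, join
  $a_{j-1}$ to $a_j$ by a path of length $\ell$ with light internal vertices.
\item For each $i$, create an \emph{item}, which is a path on $2z_i-1$ heavy
  vertices. Join one of its ends to $a_0$ by a path of length $m\ell$ with light
  internal vertices.
\item Let $\lambda$ be the number of light vertices, and put $L=12\lambda+3$.
  Create two \emph{walls}, each a path on $L$ heavy vertices. The left wall has
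  $a_0$ as one end, the right wall has $a_m$ as one end, and all their other
  vertices are new.
\end{itemize}
The tree has polynomial size. Since $\lambda\ge m\ell-1$, we have $L/2>m\ell$.
The heavy vertices induce a disjoint union of paths: the two walls, the items,
and the single vertices $a_1,\dots,a_{m-1}$. We call these the \emph{heavy
paths}. A supergraph of $T$ on the same vertex set is \emph{admissible} if every
added edge has a light endpoint.

\begin{lemma}\label{lem:yes}
If the items can be packed, then $T$ has an admissible proper interval
supergraph.
\end{lemma}
\begin{proof}
We place the vertices on the real line and join those at distance at most $1$.
Let $\eta=\ell/(b+1)$, so that $1<\eta<2$. Consecutive vertices of a heavy path
are placed $\eta/2$ apart, moving in one direction. Each heavy path therefore
remains induced.

Place $a_j$ at $j\ell$. The left wall runs to the left from $0$, and the right
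wall runs to the right from $m\ell$. Place the items of bin $j$ from left to
right, starting at $(j-1)\ell+\eta$ and leaving a gap of $\eta$ between
consecutive items. Item $i$ has width $(z_i-1)\eta$, so the last item ends no
later than $(j-1)\ell+b\eta=j\ell-\eta$. Different heavy paths are thus at
distance at least $\eta>1$.

It remains to place the light vertices. Each path with light internal vertices
has its ends at a distance no greater than its length. Spacing its vertices
evenly realizes all of its edges.
\end{proof}

For the converse we need a linear structure in graphs without claws and nets.
Distance layers in this class were studied by Brandst\"adt and Dragan~\cite{BD}.
We include a proof of the simple fact that we use.

\begin{lemma}\label{lem:layers}
Let $H$ have no induced claw or net, and let $N_i$ be the set of vertices at
distance $i$ from a fixed vertex. If $i\ge2$ and $N_i$ is a clique, then
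$N_{i+1}$ is a clique.
\end{lemma}
\begin{proof}
Suppose that $u,v\in N_{i+1}$ are distinct and non-adjacent. Choose neighbors
$u'$ of $u$ and $v'$ of $v$ in $N_i$, a neighbor $w'$ of $u'$ in $N_{i-1}$, and
a neighbor $w$ of $w'$ in $N_{i-2}$.

A common neighbor of $u$ and $v$ in $N_i$ would be the center of a claw, with
its third leaf in $N_{i-1}$. So $u'v$ and $v'u$ are non-edges, and $u'v'$ is an
edge. If $v'w'$ is a non-edge, then $u'$ is the center of a claw with leaves
$u,v',w'$. Otherwise the triangle $u'v'w'$ and the vertices $u,v,w$ induce a
net.
\end{proof}

\begin{lemma}\label{lem:no}
If $T$ has an admissible supergraph $H$ with no induced claw or net, then the
items can be packed.
\end{lemma}
\begin{proof}
Write the left wall as $w_1=a_0,w_2,\dots,w_L$. It is an induced path in $H$.
Any five of its vertices contain three that are pairwise non-adjacent, so each
light vertex has at most four neighbors on it. The wall consists of $4\lambda+1$
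disjoint triples of consecutive vertices. Hence for some $g$, none of
$w_g,w_{g+1},w_{g+2}$ has a light neighbor in $H$.

Delete $w_{g+3},\dots,w_L$. The remaining graph is connected and has no induced
claw or net. Let $d(v)$ be the distance from $w_{g+2}$ to $v$ in this graph. The
layers at distance $0$, $1$ and $2$ are $\{w_{g+2}\}$, $\{w_{g+1}\}$ and
$\{w_g\}$. By Lemma~\ref{lem:layers}, every layer is a clique.

Each heavy path, including what remains of the left wall, occupies an interval
of consecutive layers. Since the layers are cliques and $H$ is admissible, these
intervals are pairwise disjoint. For the same reason a layer contains at most
two vertices of a heavy path. So the interval $I_i$ of item $i$ has at least
$z_i$ layers, and the interval of the right wall has at least $L/2>m\ell$
layers.

The interval of the left wall contains layer $0$, so it comes first. Item $i$
has a vertex within distance $m\ell$ of $a_0$, so the right wall cannot lie
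between the left wall and $I_i$. It follows that $I_i$ lies strictly between
$d(a_0)$ and $d(a_m)$. Let $j$ be the least index such that $d(a_j)$ comes after
$I_i$. No anchor lies in a layer of $I_i$, so $d(a_{j-1})$ comes before $I_i$.
Put item $i$ in bin $j$.

The items in bin $j$ occupy disjoint sets of layers strictly between
$d(a_{j-1})$ and $d(a_j)\le d(a_{j-1})+\ell$. Their total size is therefore at
most $\ell-1=b+1$. The total and $b$ are both even, so the total is at most $b$.
\end{proof}

\subsection{Creating the gap}

Let $t=|V(T)|$ and let $W$ be a positive integer. Obtain $G$ from $T$ by
replacing each heavy vertex with a clique of $W$ true twins. Adding true twins
preserves both chordal graphs and proper interval graphs. In particular, $G$ is
chordal. It has $n\le tW$ vertices.

\begin{lemma}\label{lem:gap}
If the items can be packed, then $\opt_\C(G)\le t^2W$. Otherwise
$\opt_\C(G)\ge W^2$.
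\end{lemma}
\begin{proof}
If the items can be packed, make the same replacement in the graph from
Lemma~\ref{lem:yes}. This gives a proper interval supergraph of $G$ in which
every added edge has a light endpoint. There are at most $\lambda n\le t^2W$
such edges.

Conversely, suppose that $G+S\in\C$ and $|S|<W^2$. Choose one representative
from each of the cliques, independently and uniformly at random. An edge of $S$
between two cliques has both endpoints chosen with probability $1/W^2$. So for
some choice, no edge of $S$ joins two representatives. These representatives and
the light vertices induce an admissible supergraph of $T$ with no induced claw
or net. By Lemma~\ref{lem:no}, the items can be packed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $c=\lceil4/\eps\rceil$ and $W=t^c$. The construction runs in polynomial
time. If the items can be packed, then
\[
\opt_\C(G)^{2-\eps}\le t^{(c+2)(2-\eps)}<t^{2c}
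\qquad\text{and}\qquad
n^{1-\eps}\cdot\opt_\C(G)\le t^{(c+1)(1-\eps)+c+2}<t^{2c}.
\]
An algorithm as in the theorem thus returns fewer than $W^2$ edges. If the items
cannot be packed, then by Lemma~\ref{lem:gap} it returns at least $W^2$ edges.
It would therefore decide \textsc{Bin Packing}.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

Assuming $\mathsf{P}\ne\mathsf{NP}$, the best polynomial-time approximation
ratio for \pic{} has exponent exactly $1$, both as a power of $\opt$ and as a
power of $n$. One remaining question is whether the logarithmic factors in
Theorem~\ref{thm:main} can be removed. By Lemma~\ref{lem:confine}, it would be
enough to find a tournament whose violated non-edges have $\bigO(k)$ endpoints.

\bigskip\noindent
Our lower bound covers every class between the proper interval graphs and the
$\{\text{claw},\text{net}\}$-free graphs, but our upper bound covers only the
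smallest of these classes. Which of the others have an approximation ratio
polynomial in $\opt$? Proper circular-arc graphs are the natural next case.

\bigskip\noindent
Finally, our reduction cannot be applied to chordal, interval, trivially perfect
or threshold graphs. These classes are closed under adding a universal vertex.
An admissible supergraph therefore exists as soon as the heavy vertices induce a
member of the class, since all light vertices can be made universal. This
suggests closure under universal vertices as one of the relevant properties in a
classification of \fd{} by approximability. The main case, which this paper does
not settle, is whether \textsc{Minimum Fill-in} has a polylogarithmic
approximation for the number of added edges.

\end{document}
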